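\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}[2]{[\![#1,#2]\!]}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[Dualities and matrix models for discrete $\beta$-ensembles]{Exact dualities and matrix models for \\ $q$-deformed and discrete $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the particles of $q$-deformed and discrete $\beta$-ensembles are level crossings of a second interlacing system. For the Al-Salam--Carlitz ensemble with even $\beta$, all positive particles are read off, at finite $N$, from one Macdonald process with Dyson index $4/\beta$ that does not depend on $N$. At the phase transitions of the limiting density they converge to every $(\beta/2)$-th negative pivot of a shifted Gaussian ensemble with index $4/\beta$. For Jack measures the dual system is the $\beta$-Wishart process. This gives a matrix model for the entire discrete $\beta$-ensemble with Charlier weight when $2/\beta$ is an integer. For every $\beta>0$, it identifies the law of each row of a Poissonised Jack--Plancherel partition with that of an eigenvalue at the hard edge. The proofs rest on the vanishing of a connection coefficient between two bases of symmetric functions.
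\end{abstract}

\maketitle

\section{Introduction and results}

Much of the theory of the continuous $\beta$-ensembles rests on their realisation by random matrices \cite{DE02}. Their lattice analogues are the discrete $\beta$-ensembles of Borodin, Gorin and Guionnet \cite{BGG17} and the $q$-deformed ensembles attached to Macdonald polynomials \cite{BF00,BF25,Ol21b}. These have been compared with random matrices asymptotically, by means of loop equations \cite{BGG17,GH19,BGG26}. To our knowledge, for $\beta\neq2$ no matrix model was available for them, and exact links with eigenvalues were confined to an extreme particle.

Our starting point is the work of Byun, Jung and Oh \cite{BJO25} on the Al-Salam--Carlitz ensemble with $\beta=2$. From a formula for its spectral moments they derived the limiting density in the regime $q=e^{-\lambda/N}$. They found two phase transitions, at each of which a soft edge reaches the end of the lattice. It is natural to ask what the individual particles do there, what happens for other $\beta$, and how such ensembles are related to actual random matrices. We address these questions through an exact duality.

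Throughout, $\theta=\beta/2>0$, $q\in(0,1)$, $t=q^\theta$, $a<0$ and $\N=\{1,2,\dots\}$. We consider $N$-point configurations
\begin{equation}\label{config}
X=\{q^{\mu_k}t^{k-1}\}_{k=1}^{N_+}\cup\{aq^{\mu^-_k}t^{k-1}\}_{k=1}^{N_-},\qquad N_++N_-=N,
\end{equation}
where $(\mu_k)$ and $(\mu_k^-)$ are nondecreasing sequences of nonnegative integers. We put $\mu_k=\infty$ for $k>N_+$. Thus $\mu_k$ is the number of empty sites between the endpoint $1$ and the $k$-th particle. For $\theta\in\N$, the \emph{Al-Salam--Carlitz ensemble} \cite{BF00,BF25} gives $X=\{x_1,\dots,x_N\}$ a probability proportional to
\begin{equation}\label{ASC}
\prod_{i=1}^N|x_i|\,(qx_i,qx_i/a;q)_\infty\prod_{i<j}\Big((x_i-x_j)\prod_{p=1-\theta}^{\theta-1}(x_i-q^px_j)\Big).
\end{equation}
The case $\theta=1$ is the model of \cite{BJO25}. The extension to all $\theta>0$ is recalled in Subsection~\ref{Sub_ASC}. Our results are as follows.

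\begin{itemize}
\item \textbf{(Duality at finite $N$; Theorem~\ref{Thm_ASC})} The joint law of the $\mu_k$ is expressed through a Macdonald process in which $q$ and $t$ are interchanged and $N$ is only a threshold.
\smallskip
\item \textbf{(Phase transitions; Theorem~\ref{Thm_critical})} At the critical points, the particles are described by the inertia of the minors of a Gaussian ensemble with index $4/\beta$.
\smallskip
\item \textbf{(Matrix models; Theorem~\ref{Thm_Wishart})} The growth of Jack-distributed partitions is dual to the $\beta$-Wishart process with arbitrary covariance.
\end{itemize}

We first define the dual process. We write $P_\kappa$, $Q_\kappa$ for the Macdonald polynomials \cite{Ma95}, $n(\kappa)=\sum_i(i-1)\kappa_i$, and
\[
c_\kappa(q,t)=\prod_{\square\in\kappa}(1-q^{\arm}t^{\leg+1}),\qquad c'_\kappa(q,t)=\prod_{\square\in\kappa}(1-q^{\arm+1}t^{\leg}).
\]
Let $\eta^{(0)}=\emptyset,\eta^{(1)},\eta^{(2)},\dots$ be random partitions whose first $M$ terms, with $\eta=\eta^{(M)}$, have the law
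\begin{equation}\label{dual}
\frac{(-a)^{|\eta|}\,t^{n(\eta')}}{c'_\eta(t,q)}\prod_{m=1}^M\frac{P_{\eta^{(m)}/\eta^{(m-1)}}(tq^{-m};t,q)}{(atq^{-m};t)_\infty}.
\end{equation}
This is a Macdonald process \cite{BC14}. Consecutive levels interlace, and $\eta^{(m)}$ is an $m$-particle ensemble of $q$-Charlier type with Dyson index $4/\beta$; see \eqref{top}.

\begin{thm}[\textbf{Duality for the Al-Salam--Carlitz ensemble}]\label{Thm_ASC}
Let $\theta>0$, $q\in(0,1)$, $a<0$ and $N\in\N$.
\begin{itemize}
\item[(i)] Jointly over all $k\le N$ with $\theta k\in\N$, we have
\begin{equation}\label{main}
\mu_k\;\eqd\;\#\big\{j\ge1:\ \eta_j^{(j-1+\theta k)}>N-k\big\}.
\end{equation}
In particular, for even $\beta$ this determines the whole configuration on $(0,1]$.
\item[(ii)] For any $k\le N$ and $j\in\N$, the function $a\mapsto\PP(\mu_k\ge j)$ extends analytically to a neighbourhood of $(-\infty,0]$. Its Taylor series at $a=0$ is
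\[
\frac{\sum_{\kappa:\,\kappa_{N-k+1}\ge j}\mathsf M(\kappa)}{\sum_\kappa\mathsf M(\kappa)},\qquad
\mathsf M(\kappa)=\frac{\prod_{(r,s)\in\kappa}at^{r-1}(t^r-q^{s-j}t^{1-k})}{c_\kappa(q,t)\,c'_\kappa(q,t)}.
\]
\end{itemize}
\end{thm}

Proposition~\ref{Prop_joint} extends (ii) to all joint distributions. The negative particles are covered by the symmetry $(X,a)\mapsto(X/a,1/a)$. Note that the size $j-1+\theta k$ of the dual ensemble is set by the event under consideration, and not by $N$. For instance, the case $k=N$, $j=1$ shows that the packed configuration $\{1,t,\dots,t^{N-1}\}$ has probability $\prod_{i=0}^{N-1}(at^{-i};q)_\infty^{-1}$.

We turn to the phase transitions. Put $\vartheta=1/\theta$. The \emph{Gaussian corners process} with index $4/\beta=2\vartheta$ is the interlacing array in which $u^{(m)}=(u_1>\dots>u_m)$ has density proportional to $\prod_{i<j}(u_i-u_j)^{2\vartheta}e^{-\sum u_i^2/2}$. Given the levels $m,m+1,\dots$, the level $v=u^{(m-1)}$ has density proportional to
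\begin{equation}\label{DA}
\prod_{i<j}(v_i-v_j)\prod_{i,j}|u_i-v_j|^{\vartheta-1}
\end{equation}
on the interlacing set; see \cite{GS15}. Let $\mathsf p_l(\rho)$ be the first $m$ for which $u^{(m)}$ has $l$ points below $\rho$.

\begin{thm}[\textbf{Local law at the phase transition}]\label{Thm_critical}
Fix $a<0$, $\gamma\in\mathbb R$ and a rational $\theta>0$. Let
\[
q=e^{-\lambda/N},\qquad \theta\lambda=\log(1-a)+\frac{\gamma}{\sqrt N},\qquad \rho=\gamma\sqrt{\frac{1-a}{-a\log(1-a)}}.
\]
Then as $N\to\infty$, in the sense of finite-dimensional distributions,
\[
(\mu_k+\theta k)_{k:\,\theta k\in\N}\longrightarrow\big(\mathsf p_{\theta k}(\rho)\big)_{k:\,\theta k\in\N}.
\]
\end{thm}

Replacing $a$ by $1/a$ gives the transition at $\theta\lambda=\log(1-a)-\log(-a)$. For $\theta=1$ these are the two critical values found in \cite{BJO25}. For $\beta=4$, the array $u$ consists of the spectra of the leading minors of an infinite GOE matrix $H$, with diagonal entries of variance $1$. The limiting particles are then given by the positions of the second, fourth, sixth, $\dots$ negative pivot in the Gaussian elimination of $H-\rho I$.

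Next, we consider $q=1$. Let $C_\kappa$ be the Jack polynomials with parameter $1/\theta$, normalised by $\sum_{|\kappa|=d}C_\kappa=p_1^d$, and put $\Ch_\kappa=C_\kappa/|\kappa|!$. We write
\begin{equation}\label{Jacknotation}
c(i,j)=j-1-\theta(i-1),\qquad [u]_\kappa=\prod_{\square\in\kappa}(u+c(\square)),\qquad e^{p_1}\Ch_\nu=\sum_{\kappa\supseteq\nu}\binom{\kappa}{\nu}\Ch_\kappa,
\end{equation}
where the last identity defines the generalised binomial coefficients. Fix $w\in(0,\infty)^N$. The \emph{Jack growth process} $\kappa(s)$ starts from $\emptyset$ and moves from $\nu$ to $\kappa$ in time $s$ with probability
\begin{equation}\label{growth}
e^{-sp_1(w)}\,s^{|\kappa|-|\nu|}\binom{\kappa}{\nu}\frac{\Ch_\kappa(w)}{\Ch_\nu(w)}.
\end{equation}
For $w=(1,\dots,1)$, the particles $\ell_i=\kappa_i(s)+\theta(N-i)$ form the discrete $\beta$-ensemble with Charlier weight \cite{GS15,BGG17}, whose law is proportional to
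\begin{equation}\label{Charlier}
\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\Gamma(\ell_i-\ell_j+1-\theta)}\prod_{i=1}^N\frac{s^{\ell_i}}{\Gamma(\ell_i+1)}.
\end{equation}

The \emph{$\beta$-Wishart process} $x^{(n)}=(0\le x_1^{(n)}\le\dots\le x^{(n)}_N)$, $n=0,1,\dots$, is the Markov chain characterised by
\begin{equation}\label{Wishart}
\begin{gathered}
\E\,\Ch_\pi(x^{(n)})=[\theta n]_\pi\,\Ch_\pi(1/w),\\
\E\big[\Ch_\pi(x^{(n-1)})\,\big|\,x^{(n)}\big]=\frac{[\theta(n-1)]_\pi}{[\theta n]_\pi}\,\Ch_\pi(x^{(n)})
\end{gathered}
\end{equation}
for all partitions $\pi$, with $0/0=0$; cf. \cite{BG15,Su16}. For $\beta=1,2,4$ it is the spectrum of $G_nG_n^*$. Here $G_n$ consists of the first $n$ columns of a real, complex or quaternion Gaussian matrix $G$ with $N$ rows and $\E|G_{il}|^2=\theta/w_i$; see \cite[Chapter 7]{Mu82} for $\beta=1$. The first identity in \eqref{Wishart} also defines a law for each real $n>N-1$, the $\beta$-Wishart ensemble of \cite{DEKV13}. For $w=(1,\dots,1)$ this is the Laguerre $\beta$-ensemble with weight $x^{\theta(n-N+1)-1}e^{-x}$.

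\begin{thm}[\textbf{Jack--Wishart duality}]\label{Thm_Wishart}
Let $\theta>0$ and $w\in(0,\infty)^N$. For $i=1,\dots,p$, let $1\le k_i\le N$, $m_i\in\N$, $s_i>0$, and put
\[
n_i=N-k_i+m_i/\theta .
\]
Assume that $s_1\le\dots\le s_p$ and $n_1\le\dots\le n_p$. Assume also that the $n_i$ are either all integers or all equal to one real number greater than $N-1$. Then
\begin{equation}\label{JW}
\PP\big(\kappa_{k_i}(s_i)\ge m_i\ \textup{ for all }i\big)=\PP\big(x_{k_i}^{(n_i)}\le s_i\ \textup{ for all }i\big).
\end{equation}
\end{thm}

\begin{cor}[\textbf{Matrix models}]\label{Cor_matrix}
In the setting of Theorem~\ref{Thm_Wishart}, the following hold.
\begin{itemize}
\item[(i)] Let $\theta=b/r$ with $b,r\in\N$, and let $\tau_k$ be the first integer $n$ with $x_k^{(n)}>s$. Then
\[
\Big(\Big\lfloor\frac{\kappa_k(s)}{b}\Big\rfloor\Big)_{k=1}^N\eqd\Big(\Big\lfloor\frac{\tau_k-(N-k+1)}{r}\Big\rfloor\Big)_{k=1}^N .
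\]
For $\beta=2/r$ we may take $b=1$, which gives the entire configuration.
\item[(ii)] Let $\theta>0$ be arbitrary, and let $n\in\N$ or $n>N-1$. If $m=\theta(n-N+k)\in\N$, then
\begin{equation}\label{ordered}
\PP(x_k^{(n)}\le s)=e^{-s(w_1+\dots+w_N)}\sum_{\kappa:\,\kappa_k\ge m}\frac{C_\kappa(sw)}{|\kappa|!}.
\end{equation}
\item[(iii)] Let $\theta,m\in\N$. The times at which the particles $\kappa_k(s)+\theta(N-k)$, $k=1,\dots,N$, reach the site $m+\theta(N-1)$ form the $\beta$-Wishart ensemble with $n=N-1+m/\theta$.
\end{itemize}
\end{cor}

For $\beta=1$, part (i) is a recipe for sampling \eqref{Charlier}. Perform Gaussian elimination on $G^TG-sI$, where $G$ is a real Gaussian matrix with $N$ rows. Exactly $N$ pivots are positive. If they occur at the positions $\tau_N<\dots<\tau_1$, then $\kappa_k=\lfloor(\tau_k-N+k-1)/2\rfloor$.

The Poissonised Jack--Plancherel measure gives $\kappa$ the probability
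\[
e^{-s}(\theta s)^{|\kappa|}\prod_{\square\in\kappa}\frac{1}{(\arm+\theta\,\leg+\theta)(\arm+\theta\,\leg+1)}.
\]
Let $\xi_1^{\beta,\alpha}<\xi_2^{\beta,\alpha}<\cdots$ be the hard-edge process. It is the limit of $Nx_1<Nx_2<\cdots$ for the Laguerre $\beta$-ensemble with weight $x^\alpha e^{-x}$, and is the spectrum of a stochastic Bessel operator \cite{RR09}.

\begin{cor}[\textbf{Rows of Jack--Plancherel partitions}]\label{Cor_Plancherel}
Let $\beta>0$ and $k,m\in\N$, and put $\alpha=m-1-\theta(k-1)$. Under the Poissonised Jack--Plancherel measure,
\[
\PP(\kappa_k\ge m)=\begin{cases}\PP\big(\xi_k^{\beta,\alpha}\le s\big)&\textup{if }\alpha>-1,\smallskip\\ \PP\big(\xi_m^{4/\beta,-\alpha/\theta}\le s\big)&\textup{if }\alpha<\theta.\end{cases}
\]
\end{cor}

The two cases together cover every box, for every $\beta$.

\begin{rem}[The case $\beta=2$]
For $\theta=1$, identities of this kind express that a determinantal model can be sliced in different directions. Borodin and Olshanski \cite{BO17} proved a duality between gap probabilities of discrete and continuous ensembles, which Katori and Shirai \cite{KS19} extended to counting functions. Minor processes were linked with tilings by Johansson and Nordenstam \cite{JN06}. The critical regime, governed by the discrete Hermite kernel, appears in \cite{GTW01,BO17,BNNS24}. Byun, Jung and Simm \cite{BJS26} related the extreme particle of the $q$-Jacobi unitary ensemble to last passage percolation. For $\theta\ne1$ the weights are nonlocal, and these arguments do not apply.
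\end{rem}

\begin{rem}[Extreme eigenvalues and decimation]
The cases $k=N$ and $k=1$ of \eqref{ordered} are, for $\beta=1$, the formulas of Constantine \cite{Co63} and Khatri \cite{Kh72}; see \cite{Fo94,DEKV13} for general $\beta$. The case $k=1$ of Corollary~\ref{Cor_Plancherel} is due to Forrester \cite{Fo94}, see also \cite{BoF03}. The interior eigenvalues and the joint laws are what is new here. The pairing of $\beta$ with $4/\beta$ through every $r$-th point is reminiscent of the decimation identities of \cite{FR01,Fo09}, which provide a check. For $\beta=1$, $N=n=3$, $k=2$ and $w=(1,1,1)$, formula \eqref{ordered} gives $1-e^{-2s}(1+2s)$. This is the law predicted by the LOE--LSE decimation.
\end{rem}

\begin{rem}[Scope]
For irrational $\beta$ we do not obtain a positive model of the entire configuration. There the joint laws in Proposition~\ref{Prop_joint} involve signed weights, and Theorem~\ref{Thm_critical} makes no assertion. The ordering assumption in Theorem~\ref{Thm_Wishart} is used in the proof, and we make no claim without it.
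\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Sec_prelim} collects the known identities that we use. Section~\ref{Sec_comb} proves Theorem~\ref{Thm_ASC} and a discrete form of Theorem~\ref{Thm_Wishart}. Section~\ref{Sec_limits} carries out the scaling limits that give the remaining results.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Macdonald polynomials}
Unless indicated otherwise, the parameters are $(q,t)$. We use plethystic notation, and $\al uv$ denotes the alphabet with power sums $(u^n-v^n)/(1-t^n)$. We put
\[
\chi(i,j)=q^{j-1}t^{1-i},\qquad \langle u\rangle_\kappa=\prod_{\square\in\kappa}\Big(1-\frac{u}{\chi(\square)}\Big),\qquad b_\kappa=\frac{c_\kappa}{c'_\kappa},
\]
so that $Q_\kappa=b_\kappa P_\kappa$. From \cite[Chapter VI]{Ma95} we need
\begin{gather}
P_\kappa\al uv=\frac1{c_\kappa}\prod_{(i,j)\in\kappa}(ut^{i-1}-vq^{j-1}),\label{eval}\\
P_{\kappa/\nu}[A+B]=\sum_\pi P_{\kappa/\pi}[A]\,P_{\pi/\nu}[B],\label{branch}\\
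\Pi(A,W)\,Q_\nu[W]=\sum_\kappa P_{\kappa/\nu}[A]\,Q_\kappa[W],\label{Cauchy}\\
P_{\kappa/\nu}\Big[-\frac{1-q}{1-t}A\Big]=(-1)^{|\kappa|-|\nu|}\,Q_{\kappa'/\nu'}[A;t,q],\label{transpose}
\end{gather}
where $\Pi(A,W)=\exp\sum_{n\ge1}\frac1n\frac{1-t^n}{1-q^n}p_n[A]p_n[W]$. Identity \eqref{transpose} also holds with $P$ and $Q$ interchanged.

We use two further results. The first is the binomial theorem of Okounkov \cite{Ok97}. For a partition $\nu$ with at most $N$ parts, let $Y_\nu=(q^{\nu_i}t^{N-i})_{i=1}^N$. Set
\[
B(\nu,\pi)=P_{\nu/\pi}\al10\big/P_\nu\al10 .
\]
By \cite{La98}, this is a multiple, depending only on $\pi$, of the interpolation polynomial $P_\pi^*(q^\nu)$. Evaluated at $Y_\nu$, the binomial theorem states that for $\kappa,\nu$ with at most $N$ parts,
\begin{equation}\label{binomial}
\frac{P_\kappa(Y_\nu)}{P_\kappa(Y_\emptyset)}=\sum_{\pi\subseteq\kappa}\frac{B(\kappa,\pi)\,B(\nu,\pi)}{b_\pi\,t^{|\pi|}\,\langle t^{-N}\rangle_\pi}.
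\end{equation}

The second is the $q$-Saalsch\"utz sum of Rains \cite[Corollary 4.9]{Ra05}. With $(u)_\kappa=\prod_{\square\in\kappa}(1-u\chi(\square))$, it reads
\[
\sum_\pi\frac{(u)_\pi}{(z)_\pi}P_{\kappa/\pi}\al uv\,P_{\pi/\nu}\al vz=\frac{(u)_\nu(v)_\kappa}{(v)_\nu(z)_\kappa}P_{\kappa/\nu}\al uz .
\]
Set $z=0$ and replace $(q,t)$ by $(1/q,1/t)$. This leaves the skew polynomials unchanged and turns $\al uv$ into $t\al vu$. We obtain
\begin{equation}\label{Vandermonde}
\sum_\pi\langle u\rangle_\pi P_{\kappa/\pi}\al vu\,P_{\pi/\nu}\al0v=\langle u\rangle_\nu\,P_{\kappa/\nu}\al0u\prod_{\square\in\kappa/\nu}\Big(1-\frac v{\chi(\square)}\Big).
\end{equation}

\subsection{The Al-Salam--Carlitz ensemble}\label{Sub_ASC}
For $\theta\in\N$, Byun and Forrester \cite[Theorem 1.1]{BF25} proved that \eqref{ASC} has the moments
\begin{equation}\label{super}
\E\,P_\kappa(X)=P_\kappa(Y_\emptyset)\,\frac{P_\kappa\big[\al10+\al a0\big]}{P_\kappa\al10}.
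\end{equation}
For every $\theta>0$ there is a probability measure on the configurations \eqref{config} with these moments. It is the projection to level $N$ of the boundary point $\{t^i\}_{i\ge0}\cup\{at^i\}_{i\ge0}$ of Olshanski's extended Gelfand--Tsetlin graph \cite[Theorems A and B]{Ol21a}. It is unique because its support is bounded, and we take it as the definition of the ensemble for general $\theta$. Only \eqref{config} and \eqref{super} will be used.

\subsection{Jack polynomials}
The polynomial $\Ch_\kappa(y_1,\dots,y_N)$ is an eigenfunction of
\[
D=\sum_iy_i^2\partial_i^2+2\theta\sum_{i\ne j}\frac{y_i^2}{y_i-y_j}\partial_i
\]
with eigenvalue $2\sum_{\square\in\kappa}(c(\square)+\theta(N-1))$. The coefficient $\binom\kappa\pi$ is a symmetric polynomial in the variables $\kappa_i-\theta i$, with top homogeneous part $\Ch_\pi$ \cite{OO97}. We also need the classical expansion
\begin{equation}\label{Mobius}
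\prod_i(1-y_i)^{-u}\,\Ch_\nu\Big(\frac y{1-y}\Big)=\sum_{\kappa\supseteq\nu}\binom\kappa\nu\,\Ch_\kappa(y)\prod_{\square\in\kappa/\nu}(u+c(\square)).
\end{equation}
To see it, note that the left-hand side is $e^V\Ch_\nu$, where
\[
V=\sum_iy_i^2\partial_i+up_1=\tfrac12[D,p_1]+(u-\theta(N-1))p_1 .
\]
Thus $V$ adds one box in the same way as multiplication by $p_1$, with the extra factor $u+c(\square)$. Comparison with \eqref{Jacknotation} gives \eqref{Mobius}.

\section{Combinatorics for the dualities}\label{Sec_comb}

\subsection{Projections}
We work with formal symmetric power series. By a \emph{basis} we mean a family $e=(e_\kappa)$ in which $e_\kappa$ is a nonzero multiple of the Macdonald (or Jack) polynomial indexed by $\kappa$, plus terms of higher degree. For a set $S$ of partitions, let $\mathsf E^e_S$ be the projection that keeps the terms $\kappa\in S$ in an expansion in this basis.

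Suppose that bases $e^0,\dots,e^p$ satisfy $e^0_\emptyset=1$ and $e^{i-1}_\nu=\sum_\kappa M^i_{\kappa\nu}e^i_\kappa$. Expanding and projecting in turn gives
\begin{equation}\label{chain}
\mathsf E^{e^p}_{S_p}\cdots\mathsf E^{e^1}_{S_1}\,1=\sum_{\kappa^1\in S_1,\dots,\kappa^p\in S_p}e^p_{\kappa^p}\prod_{i=1}^pM^i_{\kappa^i\kappa^{i-1}},\qquad\kappa^0=\emptyset .
\end{equation}
Suppose further that the $M^i$ are nonnegative, and that the expansions converge at a point where all $e^i_\kappa$ are positive. Then \eqref{chain} is the probability of $S_1\times\dots\times S_p$ for the Markov chain with transition probabilities $M^i_{\kappa\nu}e_\kappa^i/e_\nu^{i-1}$.

Both dualities come from the following observation.

\begin{lem}\label{Lem_block}
Let $\square$ be a box and $S=\{\kappa:\square\in\kappa\}$. Suppose that $f=\sum_{\kappa\supseteq\nu}M_\kappa e_\kappa$, where $M_\kappa=0$ whenever $\square\in\kappa/\nu$. Then $\mathsf E^e_Sf=\mathbf 1_S(\nu)\,f$.
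\end{lem}

\begin{proof}
If $\square\in\nu$, then every $\kappa$ in the sum contains $\square$. If $\square\notin\nu$, then no $\kappa$ with $M_\kappa\neq0$ does.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_ASC}}
Let $W$ be a free alphabet. We first write the right-hand side of \eqref{super} as an average over the points $Y_\nu$. Define
\begin{equation}\label{mnu}
\mm_\nu[W]=P_\nu\al t0\sum_{\pi\supseteq\nu}\langle t^{-N}\rangle_\pi\,P_{\pi/\nu}\al0t\,Q_\pi[W].
\end{equation}
This series has no terms of degree below $|\nu|$. It vanishes if $\nu$ has more than $N$ parts, since $\chi(N+1,1)=t^{-N}$.

\begin{lem}\label{Lem_formal}
For every $\kappa$ with at most $N$ parts,
\[
\sum_\nu\mm_\nu[W]\,P_\kappa(Y_\nu)=P_\kappa(Y_\emptyset)\,\frac{P_\kappa[\al10+W]}{P_\kappa\al10}.
\]
In particular, $\sum_\nu\mm_\nu=1$.
\end{lem}

\begin{proof}
By homogeneity, $P_\nu\al t0\,B(\nu,\pi)=t^{|\pi|}P_{\nu/\pi}\al t0$. Since $\al0t+\al t0$ is the zero alphabet, \eqref{branch} gives
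\[
\sum_\nu\mm_\nu B(\nu,\pi)=t^{|\pi|}\sum_\zeta\langle t^{-N}\rangle_\zeta\,Q_\zeta[W]\sum_\nu P_{\zeta/\nu}\al0t\,P_{\nu/\pi}\al t0=t^{|\pi|}\langle t^{-N}\rangle_\pi\,Q_\pi[W].
\]
Hence by \eqref{binomial}, the left-hand side in the lemma equals $P_\kappa(Y_\emptyset)\sum_\pi B(\kappa,\pi)P_\pi[W]$. Another application of \eqref{branch} finishes the proof.
\end{proof}

For real $m\ge0$, we introduce the alphabet $A_m$ and the basis $e^{(m)}$ by
\[
A_m=\al t{tq^{-m}},\qquad e^{(m)}_\kappa=Q_\kappa[W]\big/\Pi(A_m,W).
\]
By \eqref{Cauchy}, the connection coefficients from $e^{(m)}$ to $e^{(m')}$ are $P_{\kappa/\nu}[A_{m'}-A_m]$. The key step is that the expansion of $\mm_\nu$ in these bases factorises.

\begin{lem}\label{Lem_key}
For every $m\ge0$,
\[
\mm_\nu=P_\nu\al t0\,\langle t^{-N}\rangle_\nu\sum_{\kappa\supseteq\nu}e_\kappa^{(m)}\,P_{\kappa/\nu}\al0{tq^{-m}}\prod_{\square\in\kappa/\nu}\Big(1-\frac{q^mt^{-N}}{\chi(\square)}\Big).
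\]
\end{lem}

\begin{proof}
By \eqref{mnu} and \eqref{Cauchy}, the coefficient of $Q_\kappa[W]$ in $\Pi(A_m,W)\,\mm_\nu$ is
\[
P_\nu\al t0\sum_\pi\langle t^{-N}\rangle_\pi\,P_{\kappa/\pi}\al t{tq^{-m}}\,P_{\pi/\nu}\al0t .
\]
Multiplying both alphabets by $q^mt^{-N-1}$ turns them into $\al vu$ and $\al0v$, with $u=t^{-N}$ and $v=q^mt^{-N}$. Apply \eqref{Vandermonde} and undo the scaling.
\end{proof}

It remains to pass from formal series to probabilities. The points $Y_\nu$ have no negative coordinates, so this step needs an argument. Fix pairs $(k_i,j_i)$, $i=1,\dots,p$, with $k_i\le N$ and $j_i\in\N$. Let
\[
\mathcal E=\{\mu_{k_i}\ge j_i\text{ for all }i\},\qquad S_i=\{\nu:\ \nu_{N-k_i+1}\ge j_i\}.
\]
Since $\mu_k(Y_\nu)=\nu_{N-k+1}$, the point $Y_\nu$ lies in $\mathcal E$ exactly when $\nu\in\bigcap_iS_i$.

\begin{lem}\label{Lem_analytic}
The function $a\mapsto\PP(\mathcal E)$ extends analytically to a neighbourhood of $(-\infty,0]$. Its Taylor series at $0$ is $\sum_{\nu\in\bigcap S_i}\mm_\nu\al a0$.
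\end{lem}

\begin{proof}
The set $\Lambda=\{q^rt^s:r,s\in\mathbb Z_{\ge0}\}$ accumulates only at $0$. We can therefore choose $z_i\in(q^{j_i}t^{k_i-1},q^{j_i-1}t^{k_i-1})$ and $0<\varepsilon<\min_iz_i$ such that $\Lambda$ avoids all the intervals $(z_i-\varepsilon,z_i+\varepsilon)$. We have $\mu_{k_i}\ge j_i$ exactly when fewer than $k_i$ particles exceed $z_i$. Thus $\mathbf 1_{\mathcal E}$ is a fixed polynomial in the $p$ counts $\sum_{x\in X}\mathbf 1_{x>z_i}$.

Fix $L>0$. The function $\mathbf 1_{x>z_i}$ is analytic near $[-L,z_i-\varepsilon]\cup[z_i+\varepsilon,1]$. By the Bernstein--Walsh theorem \cite{Wa65}, it is approximated on this set by polynomials of degree $d$ with geometrically small error. Substituting these, we obtain symmetric polynomials $f_d$ and a number $\delta<1$ with
\[
\deg f_d\le Cd,\qquad |f_d(X)-\mathbf 1_{\mathcal E}(X)|\le C\delta^d .
\]
The bound holds for all configurations \eqref{config} and all $a\in[-L,0)$.

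By \eqref{super}, $\E f_d$ is a polynomial in $a$ of degree at most $Cd$. Moreover $|\E f_{d+1}-\E f_d|\le2C\delta^d$ on $[-L,0]$. By Bernstein's inequality, this difference is $O((\delta R^C)^d)$ inside the ellipse with foci $-L,0$ and parameter $R>1$. Choose $R$ with $\delta R^C<1$. Then $\E f_d$ converges uniformly on a complex neighbourhood of $[-L,0]$, and the limit equals $\PP(\mathcal E)$ on $[-L,0)$.

Finally, \eqref{super} and Lemma~\ref{Lem_formal} give $\E f_d=\sum_\nu\mm_\nu\al a0\,f_d(Y_\nu)$ as power series in $a$. The coefficient of $a^l$ involves only the finitely many $\nu$ with $|\nu|\le l$. So we may let $d\to\infty$ in each coefficient.
\end{proof}

\begin{prop}[\textbf{Joint laws for arbitrary $\theta$}]\label{Prop_joint}
Put $m_i=j_i-1+\theta k_i$, and label the pairs so that $m_0:=0\le m_1\le\dots\le m_p$. The Taylor series of $\PP(\mathcal E)$ at $a=0$ is
\begin{equation}\label{joint}
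\sum_{\kappa^1\in S_1,\dots,\kappa^p\in S_p}\frac{Q_{\kappa^p}\al a0}{\Pi(A_{m_p},\al a0)}\prod_{i=1}^pP_{\kappa^i/\kappa^{i-1}}[A_{m_i}-A_{m_{i-1}}],\qquad\kappa^0=\emptyset .
\end{equation}
\end{prop}

\begin{proof}
We have $q^{m_i}t^{-N}=\chi(N-k_i+1,j_i)$. Hence for $m=m_i$, the product in Lemma~\ref{Lem_key} vanishes whenever $\kappa/\nu$ contains the box $(N-k_i+1,j_i)$. By Lemma~\ref{Lem_block},
\[
\mathsf E^{e^{(m_i)}}_{S_i}\mm_\nu=\mathbf 1_{S_i}(\nu)\,\mm_\nu\qquad\text{for all }\nu\text{ and }i.
\]
Thus projections belonging to different levels are simultaneously diagonal on the $\mm_\nu$. Applying them in turn to $1=\sum_\nu\mm_\nu$, we get
\[
\mathsf E^{e^{(m_p)}}_{S_p}\cdots\mathsf E^{e^{(m_1)}}_{S_1}\,1=\sum_{\nu\in\bigcap S_i}\mm_\nu .
\]
Now specialise to $W=\al a0$, and use \eqref{chain} on the left and Lemma~\ref{Lem_analytic} on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_ASC}]
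Part (ii) is the case $p=1$, together with \eqref{eval}.

For (i), let all $m_i$ be integers. We have $A_m-A_{m-1}=-\frac{1-q}{1-t}\,tq^{-m}$, so \eqref{transpose} and \eqref{eval} give
\[
P_{\kappa/\nu}[A_m-A_{m-1}]=(-1)^{|\kappa|-|\nu|}Q_{\kappa'/\nu'}(tq^{-m};t,q),\qquad
Q_\kappa\al a0=\frac{a^{|\kappa|}t^{n(\kappa)}}{c_{\kappa'}(t,q)}.
\]
In addition, $\Pi(A_M,\al a0)=\prod_{m=1}^M(atq^{-m};t)_\infty$ for $M\in\N$. Insert the intermediate integer levels in \eqref{joint} by \eqref{branch}, and transpose all partitions. The factors $b_{\kappa'}(t,q)$ relating $Q$ to $P$ telescope, and the weights become \eqref{dual}. Therefore \eqref{joint} is the Taylor series of
\[
\PP\big(\eta^{(m_i)}_{j_i}>N-k_i\text{ for all }i\big).
\]

This probability is a ratio of two entire functions of $a$, and the denominator has no zeros on $(-\infty,0]$. By Lemma~\ref{Lem_analytic}, it equals $\PP(\mathcal E)$ for all $a<0$. Interlacing gives $\eta^{(m+1)}_{j+1}\le\eta_j^{(m)}$. Hence the count in \eqref{main} is at least $j$ exactly when $\eta_j^{(j-1+\theta k)}>N-k$, which proves (i).
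\end{proof}

\subsection{A discrete form of the Jack--Wishart duality}
We now work in the variables $y_1,\dots,y_N$, with the bases
\[
e^n_\kappa=\prod_i(1-y_i)^{\theta n}\,\Ch_\kappa(y),\qquad f^K_\nu=\prod_i(1-y_i)^K\,\Ch_\nu\Big(\frac y{1-y}\Big).
\]
By the two Pieri rules, the connection coefficients from $e^n$ to $e^{n+1}$ and from $f^K$ to $f^{K+1}$ are nonnegative. For $y\in(0,1)^N$ we therefore obtain two Markov chains started from $\emptyset$. We denote them by $\zeta^{(n)}$ and $\nu(K)$, where $n,K=0,1,\dots$. By \eqref{Mobius},
\begin{equation}\label{Meixner}
\PP(\zeta^{(n)}=\kappa)=[\theta n]_\kappa\,e_\kappa^n(y).
\end{equation}
This formula also defines a probability measure for real $n>N-1$.

\begin{prop}\label{Prop_discrete}
Let $k_i,m_i,n_i$ be as in Theorem~\ref{Thm_Wishart}, and let $K_1\le\dots\le K_p$ be integers with $K_i\ge m_i$. Then
\[
\PP\big(\nu_{N-k_i+1}(K_i)\le K_i-m_i\textup{ for all }i\big)=\PP\big(\zeta^{(n_i)}_{N-k_i+1}\le K_i-m_i\textup{ for all }i\big).
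\]
\end{prop}

\begin{proof}
By \eqref{Mobius} with $u=\theta n-K$,
\[
f_\nu^K=\sum_{\kappa\supseteq\nu}\binom\kappa\nu\,e_\kappa^n\prod_{\square\in\kappa/\nu}(\theta n-K+c(\square)).
\]
The box $\square_i=(N-k_i+1,K_i-m_i+1)$ has $c(\square_i)=K_i-\theta n_i$. Let $S_i$ be the set of partitions that do not contain $\square_i$. Lemma~\ref{Lem_block}, applied to the complement of $S_i$, shows that
\[
\mathsf E^{e^{n_i}}_{S_i}=\mathsf E^{f^{K_i}}_{S_i}.
\]
Both $(n_i)$ and $(K_i)$ are nondecreasing. So by \eqref{chain}, the two probabilities are obtained by applying the same product of operators to $1$, and they agree as power series in $y$. Both series converge in the unit polydisc, which proves the claim.
\end{proof}

\section{Analysis of the scaling limits}\label{Sec_limits}

\subsection{Proof of Theorem~\ref{Thm_critical}}
Let
\[
h=-\log t,\qquad L=\frac{\log(1-a)}h,\qquad \sigma^2=\frac{-a}{(1-a)h}.
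\]
Then $\sigma\to\infty$, $h\sigma\to0$ and $(N-L)/\sigma\to\rho$. We show that the array $(\eta_j^{(m)}-L)/\sigma$, $m\le M$, converges to the Gaussian corners process. The computation is of the same kind as those in \cite{BG15,GS15}.

Let $\Gamma_t$ be the $t$-gamma function and $[x]_t=(1-t^x)/(1-t)$. Fix $\alpha,\alpha'>0$. By log-convexity and $\Gamma_t(x+1)=[x]_t\Gamma_t(x)$,
\begin{equation}\label{gamma}
\frac{\Gamma_t(d+\alpha')}{\Gamma_t(d+\alpha)}\asymp[d+1]_t^{\alpha'-\alpha}\qquad(d\ge0),
\end{equation}
and the ratio of the two sides tends to $1$ as $d\to\infty$. Both statements are uniform in $t\in[1/2,1)$.

We start with the top level $\eta=\eta^{(M)}$. By \eqref{branch}, its law is proportional to
\[
P_\eta(tq^{-1},\dots,tq^{-M};t,q)\,(-a)^{|\eta|}t^{n(\eta')}/c'_\eta(t,q).
\]
Write $d_{ij}=\eta_i-\eta_j+\vartheta(j-i)$. By the principal specialisation formula \cite[VI (6.11)]{Ma95}, this is proportional to
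\begin{equation}\label{top}
\prod_{i<j}\frac{\Gamma_t(d_{ij}+\vartheta)\,\Gamma_t(d_{ij}+1)}{\Gamma_t(d_{ij})\,\Gamma_t(d_{ij}+1-\vartheta)}\prod_{i=1}^Mg_i(\eta_i),\qquad
g_i(l)=\frac{(-atq^{i-1-M})^l\,t^{l(l-1)/2}}{(tq^{M-i};t)_l}.
\end{equation}
The logarithm of $g_i(l+1)/g_i(l)$ is decreasing in $l$, with slope at most $-h$. It vanishes at $l=L+O(1)$, and its slope is $-(1+o(1))\sigma^{-2}$ for $l=L+O(\sigma)$. Hence $g_i(L+\sigma u)/g_i(\lfloor L\rfloor)$ tends to $e^{-u^2/2}$ and is bounded by $Ce^{-cu^2}$.

By \eqref{gamma}, each pair factor in \eqref{top} is at most $C(1+\eta_i-\eta_j)^{2\vartheta}$. It is asymptotic to $(\eta_i-\eta_j)^{2\vartheta}$ when $\eta_i-\eta_j$ is of order $\sigma$. Dominated convergence now shows that $(\eta-L)/\sigma$ converges to $u^{(M)}$.

Next, condition on $\eta^{(m)}=\eta$ and on all higher levels. By the explicit branching coefficients \cite[VI (6.24)]{Ma95}, the law of $\zeta=\eta^{(m-1)}$ on the interlacing set is proportional to
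\[
q^{|\zeta|+n(\zeta)}\prod_{i<j}\frac{\Gamma_t(\zeta_i-\zeta_j+\vartheta(j-i+1))}{\Gamma_t(\zeta_i-\zeta_j+\vartheta(j-i))}\prod_{i\le j<m}\frac{F_{j-i}(\zeta_i-\zeta_j)}{F_{j-i}(\eta_i-\zeta_j)\,F_{j-i}(\zeta_i-\eta_{j+1})},
\]
where $F_r(d)=\Gamma_t(d+1+\vartheta r)/\Gamma_t(d+\vartheta+\vartheta r)$.

Suppose that $(\eta-L)/\sigma$ tends to a vector with distinct entries. The power of $q$ is then asymptotically independent of $\zeta$, because $h\sigma\to0$. By \eqref{gamma}, the remaining factors are comparable to
\[
\prod_{i<j}(1+\zeta_i-\zeta_j)\prod_{i,j}(1+|\eta_i-\zeta_j|)^{\vartheta-1}.
\]
In the interior of the rescaled interlacing set they are asymptotic to a constant multiple of this expression. Since $\vartheta>0$, the singularities at the boundary are integrable. So the conditional law converges to \eqref{DA}, and downward induction on $m$ gives the convergence of the array.

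The limit has a density. By Theorem~\ref{Thm_ASC} (i), the events $\{\mu_k\ge j\}$ therefore converge jointly in law to the events $\{u_j^{(j-1+\theta k)}>\rho\}$. The latter says that fewer than $\theta k$ points of $u^{(j-1+\theta k)}$ lie below $\rho$, that is, $\mathsf p_{\theta k}(\rho)\ge j+\theta k$. Each $\mathsf p_l(\rho)$ is almost surely finite by the semicircle law. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{Thm_Wishart}}
We apply Proposition~\ref{Prop_discrete} with $y_i=1-w_i/T$ and $K_i=\lfloor s_iT\rfloor$, and let $T\to\infty$.

We first treat the chain $\nu(K)$, which takes values in the $N\times K$ rectangle. Consider the complementary partition $\nu^c_k=K-\nu_{N-k+1}$, and put $v=(1-y)/y$. The monic Jack polynomials satisfy $P_\nu(1/v)=P_{\nu^c}(v)\prod_iv_i^{-K}$. Hence $f_\nu^K$ is a constant multiple of $\prod_i(1+v_i)^{-K}\Ch_{\nu^c}(v)$.

It follows that $\nu^c$ moves from $\pi$ to $\kappa$ in $K$ steps with probability
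\[
M_{\kappa\pi}\,\frac{\Ch_\kappa(v)}{\Ch_\pi(v)\prod_i(1+v_i)^K},\qquad\text{where}\quad \Ch_\pi(z)\prod_i(1+z_i)^K=\sum_\kappa M_{\kappa\pi}\Ch_\kappa(z).
\]
Suppose that $K/T\to s$. Then $Tv\to w$, and $\prod_i(1+z_i/T)^K\to e^{sp_1(z)}$ coefficientwise. So this probability tends to the transition probability \eqref{growth}. The left-hand side of Proposition~\ref{Prop_discrete} is the probability that $\nu^c_{k_i}(K_i)\ge m_i$ for all $i$. It therefore tends to the left-hand side of \eqref{JW}.

We treat the chain $\zeta^{(n)}$ by moments. From \eqref{Meixner} and \eqref{Mobius},
\begin{equation}\label{fact1}
\E\binom{\zeta^{(n)}}\pi=[\theta n]_\pi\,\Ch_\pi\Big(\frac y{1-y}\Big).
\end{equation}
For $n\in\N$, the conditional law of $\zeta^{(n-1)}$ given $\zeta^{(n)}$ does not depend on $y$, by the form of the weights in \eqref{chain}. Let $H(\kappa)$ be the conditional mean of $\binom{\zeta^{(n-1)}}\pi$ given $\zeta^{(n)}=\kappa$. By \eqref{fact1} at level $n-1$,
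\[
\sum_\kappa H(\kappa)\,[\theta n]_\kappa\,\Ch_\kappa(y)=[\theta(n-1)]_\pi\prod_i(1-y_i)^{-\theta n}\,\Ch_\pi\Big(\frac y{1-y}\Big).
\]
Comparing coefficients by means of \eqref{Mobius}, we find
\begin{equation}\label{fact2}
\E\Big[\binom{\zeta^{(n-1)}}\pi\,\Big|\,\zeta^{(n)}\Big]=\frac{[\theta(n-1)]_\pi}{[\theta n]_\pi}\binom{\zeta^{(n)}}\pi .
\end{equation}

Take a product of symmetric polynomials in the vectors $((\zeta_i^{(n)}-\theta i)/T)_{i=1}^N$ at finitely many levels. Its mean is computed by applying \eqref{fact2} from the lowest level upwards, and then \eqref{fact1}. The top homogeneous part of $\binom\cdot\pi$ is $\Ch_\pi$, and $y/(T(1-y))\to1/w$. So as $T\to\infty$, these two rules become the two rules in \eqref{Wishart}, and all joint moments converge.

The limiting moments determine the law. Indeed, the coordinates are nonnegative, and summing the first identity in \eqref{Wishart} over $\pi$ gives
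\[
\E\,e^{\epsilon p_1(x^{(n)})}=\prod_i(1-\epsilon/w_i)^{-\theta n}<\infty
\]
for small $\epsilon>0$. Hence the vectors $(\zeta^{(n)}_{N-k+1}/T)_{k=1}^N$ converge jointly in law to $x^{(n)}$. For a single real level $n>N-1$, only \eqref{fact1} is needed.

This proves \eqref{JW} whenever no $s_i$ is an atom of $x_{k_i}^{(n_i)}$. For $p=1$, the left-hand side of \eqref{JW} is continuous in $s_1$. So there are no such atoms, and the proof is complete. \qed

\subsection{Proof of Corollaries~\ref{Cor_matrix} and~\ref{Cor_Plancherel}}
For Corollary~\ref{Cor_matrix} (i), take all $s_i$ equal to $s$ and $m_i=bl_i$ with $l_i\in\N$. Then $n_i=N-k_i+rl_i$ is an integer, and the triples can be labelled so that $(n_i)$ is nondecreasing. The sequence $x_k^{(n)}$ is nondecreasing in $n$, as a limit of the growing partitions $\zeta^{(n)}$. Hence $x_k^{(N-k+rl)}\le s$ exactly when $\tau_k-(N-k+1)\ge rl$. Thus \eqref{JW} identifies the joint distribution functions of the two vectors.

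Part (ii) is the case $p=1$. For (iii), the $k$-th particle has reached the given site by time $s$ exactly when $\kappa_k(s)\ge m+\theta(k-1)$. All these events correspond to the same level $n=N-1+m/\theta$, so \eqref{JW} applies after sorting the times.

For Corollary~\ref{Cor_Plancherel}, take $w=(1/N,\dots,1/N)$. We have
\[
\Ch_\kappa(1,\dots,1)=[\theta N]_\kappa\prod_{\square\in\kappa}\frac1{(\arm+\theta\,\leg+\theta)(\arm+\theta\,\leg+1)}.
\]
So the law of $\kappa(s)$ converges to the Poissonised Jack--Plancherel measure as $N\to\infty$. If $\alpha>-1$, then $n=N-k+m/\theta>N-1$. In this case $x^{(n)}/N$ is the Laguerre $\beta$-ensemble with weight $x^\alpha e^{-x}$, and letting $N\to\infty$ in \eqref{ordered} gives the first formula.

Finally, transposition maps the Jack--Plancherel measure with parameters $(\theta,s)$ to the one with parameters $(1/\theta,s)$. It exchanges $k$ and $m$ and replaces $\alpha$ by $-\alpha/\theta$. This gives the second formula. \qed

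\end{document}
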